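\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\liel}{{\mathfrak l}}
\newcommand{\so}{{\mathfrak{so}}}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Ad}{Ad}

\title[Properly discontinuous actions on algebraic manifolds]{Properly discontinuous actions on contractible algebraic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a real algebraic group $G$ act algebraically on a contractible algebraic manifold $X$, and let $\Gamma\leq G$ be finitely generated and act properly discontinuously. If the simple subgroups of $G$ have real rank at most one, we prove that $\Gamma$ is virtually polycyclic or $\vcd\Gamma\leq\dim X-2$. This bound is optimal. It removes both the cocompactness and the fixed point hypothesis from a theorem of Dekimpe--Petrosyan and Tomanov. For crystallographic actions, the fixed point hypothesis is shown to be redundant in every rank. Given a fixed point, we also find the sharp lower bound for $\dim X$ when the Weyl group of the Zariski closure of $\Gamma$ contains $-1$.
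\end{abstract}
\maketitle

\section{Introduction}

By Bieberbach's first theorem, a discrete cocompact group of Euclidean motions is virtually abelian. Auslander's conjecture \cite{Aus} is the affine analogue: a group of affine transformations acting properly discontinuously and cocompactly on $\R^n$ should be virtually polycyclic. It was proved for $n\leq3$ by Fried and Goldman \cite{FG}, for $n\leq 5$ by Tomanov \cite{To}, and for $n\leq6$ by Abels, Margulis and Soifer \cite{AMS3}. Some largeness condition on the group is needed, since Margulis \cite{Ma} found non-abelian free groups acting properly discontinuously on $\R^3$.

Dekimpe and Petrosyan \cite{DP} placed affine, NIL-affine and bounded degree polynomial actions in one framework. A real algebraic group $G$ acts algebraically on a contractible algebraic manifold $X$, and a subgroup $\Gamma$ is \emph{crystallographic} if it acts properly discontinuously and cocompactly. They asked whether such a group is virtually polycyclic, under the assumption

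\medskip
\noindent (F)\quad \emph{a maximal reductive subgroup of $G$ has a fixed point in $X$.}
\medskip

\noindent Their main theorem \cite[Theorem A]{DP} says that this is so when all simple subgroups of $G$ have real rank at most one. Tomanov \cite[Theorem 1.2]{To} obtained this independently. Condition (F) is used from the first step of both proofs. It does not hold for all algebraic actions on contractible algebraic manifolds, even of finite groups \cite{DMP}.

Our first result drops (F) and replaces cocompactness by the weakest possible condition on the virtual cohomological dimension. Recall that a crystallographic group is finitely generated and has $\vcd\Gamma=\dim X$.

\begin{thma}[Theorem \ref{thm:rankone}]
Let $G$ act algebraically on a contractible algebraic manifold $X$, and suppose that every simple subgroup of $G$ has real rank at most one. If a finitely generated subgroup $\Gamma$ acts properly discontinuously, then either $\Gamma$ is virtually polycyclic or
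\[\vcd\Gamma\leq\dim X-2.\]
\end{thma}

The product of one of Margulis's groups with $\Z^{n-3}$ attains this bound in each dimension $n\geq3$. There are two ingredients, and neither is confined to rank one. The first is a fixed point theorem.

\begin{thmb}[Theorem \ref{thm:fixed}]
Let $G$ act algebraically on a contractible algebraic manifold $X$, and let $\Gamma\leq G$ be finitely generated and act properly discontinuously.
\begin{enumerate}[(a)]
\item If $G$ is connected and $\vcd\Gamma\geq\dim X-1$, then {\rm(F)} holds.
\item If $\Gamma$ is crystallographic, then {\rm(F)} holds and the unipotent radical of $G$ is transitive on $X$.
\end{enumerate}
\end{thmb}

Hence (F) can be deleted from Question 1, from both parts of Theorem A, and from the final corollary of \cite{DP}.

The second ingredient is a lower bound for $\dim X$. The proofs in \cite{DP,To} compare $\dim X$ with the dimension of a symmetric space. In rank one, the right comparison turns out to be with the dimension of its isometry group.

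\begin{definition}\label{def:m}
A real semisimple Lie algebra is \emph{symmetric} if its restricted Weyl group contains $-1$. For a non-compact symmetric simple algebra $\liel$, set $m(\liel)=\dim_\R\liel$, with the following exceptions, in which $p\geq3$ is odd:
\begin{gather*}
m(\so(p+1,p))=2p+1,\qquad m(\so(2p+1,\C))=4p+2,\\
m(\mathfrak g_{2(2)})=7,\qquad m(\mathfrak g_2(\C))=14.
\end{gather*}
\end{definition}

All simple algebras of real rank at most one are symmetric, and none of them is an exception. We write $h$ for the Hirsch length.

\begin{thmc}[Theorem \ref{thm:bound}]
Let $\Gamma$ be Zariski dense in a connected algebraic group $G$ whose Levi subalgebra is symmetric. Suppose that $G$ acts algebraically on an algebraic manifold $X$, that {\rm(F)} holds, and that $\Gamma$ acts properly discontinuously. Then $G$ has a semisimple quotient $L$, with non-compact simple ideals $\liel_1,\dots,\liel_k$ and no compact ones, such that $\Gamma\to L$ has discrete image and virtually polycyclic kernel $\Delta$, and
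\[h(\Delta)+m(\liel_1)+\dots+m(\liel_k)\leq\dim X.\]
Equality occurs for every choice of $\liel_1,\dots,\liel_k$ and of the Hirsch length.
\end{thmc}

For rank one factors the inequality reads $h(\Delta)+\dim L\leq\dim X$. For instance, a factor $\so(n,1)$ costs $n(n+1)/2$ dimensions, where the count in \cite{DP,To} gives $n+1$. In higher rank we obtain the following.

\begin{thmd}[Theorem \ref{thm:higher}]
Let $\Gamma\leq G$ be crystallographic on a contractible algebraic manifold. Suppose that the Levi subalgebra of its Zariski closure is symmetric and has no ideal among the exceptions of Definition \ref{def:m}. Then $\Gamma$ is virtually polycyclic.
\end{thmd}

We do not settle the generalized Auslander conjecture. The exceptions of Definition \ref{def:m} and the non-symmetric algebras are left open, and we do not know whether (F) is needed in Theorem C.

The proof of Theorem C rests on Margulis's sign argument, as developed by Abels, Margulis and Soifer \cite{AMS1,AMS2} and by Smilga \cite{Sm2} for affine groups with semisimple linear part. The representation theoretic condition behind $m(\liel)$ and the examples giving equality are due to Smilga \cite{Sm1}. We also use Schottky semigroups in the manner of Benoist \cite{Be} and a maximal contraction argument of the kind found in \cite{GM}. The additional difficulties here are a non-abelian unipotent radical and simple factors in which $\Gamma$ is dense.

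\section{Properly Discontinuous Actions}

An algebraic manifold is a nonsingular real affine variety, and an action is algebraic if the action map is regular in the sense of \cite{BCR}. An algebraic group is the group of real points of a linear algebraic group. For such groups ``connected'' refers to the Zariski topology, while $G^0$ is the identity component in the usual topology.

We start with two topological lemmas. Let $\chi_c$ be the Euler characteristic with compact supports. It is additive on semialgebraic sets.

\begin{lemma}\label{lem:torus}
If an algebraic torus $T$ acts algebraically and without fixed points on a real affine variety $X$, then $\chi_c(X)$ is even.
\end{lemma}

\begin{proof}
By Noetherian induction, it suffices to find a non-empty invariant Zariski open subset with even $\chi_c$. So we may take $X$ irreducible and nonsingular. The action extends to a rational action of the complex torus $\mathbf T$ on the complexification of $X$. By Weil's regularization theorem \cite[Theorem 1]{Ro}, the latter is equivariantly birational over $\R$ to a variety $\mathbf Y$ with a regular $\mathbf T$-action defined over $\R$.

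Let $X'\subseteq X$ and $Y'\subseteq\mathbf Y(\R)$ consist of the points at which this birational equivalence is a local isomorphism. They are non-empty, Zariski open and isomorphic. They are also $T$-invariant, because on both sides $T$ permutes the local rings of real points. Remove from $\mathbf Y$ the Zariski closure of $\mathbf Y(\R)\smallsetminus Y'$ and the fixed locus of $\mathbf T$. This leaves an invariant open subvariety $\mathbf Y'$ with $\mathbf Y'(\R)=Y'$. As $\mathbf T$ has no fixed point on it, $\chi_c(\mathbf Y'(\C))=0$ by \cite{BB}. Complex conjugation acts freely off the real points, so $\chi_c(Y')$ is even.
\end{proof}

Let $G$ be algebraic and let $O=G^0/J$ be an orbit of $G^0$ in an algebraic action. Choose maximal compact subgroups $K_J\leq J$ and $K\leq G^0$ with $K_J\leq K$. Then $O$ is homotopy equivalent to the closed connected manifold $K/K_J$, whose dimension we denote by $k(O)$. The next inequality is due to Kobayashi \cite{Ko} in the reductive case, and the proof is the same.

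\begin{lemma}\label{lem:cd}
If a torsion-free subgroup $\Gamma\leq G^0$ acts properly discontinuously on $O$, then $\cd\Gamma+k(O)\leq\dim O$.
\end{lemma}

\begin{proof}
The manifold $\Gamma\backslash G^0/K_J$ is homotopy equivalent to $\Gamma\backslash O$. It fibers over the aspherical manifold $\Gamma\backslash G^0/K$ with fiber $K/K_J$. Let $d=\cd\Gamma$, and take a module $\mathcal M$ with $H^d(\Gamma;\mathcal M)\neq0$. Twist $\mathcal M$ by the orientation system of the fibers. By the Serre spectral sequence, the cohomology of the total space in degree $d+k(O)$ is then $H^d(\Gamma;\mathcal M)$.
\end{proof}

Next we remove the solvable radical. This is the reduction of \cite[Lemma 2.9]{DP} and \cite[Proposition 2.3]{To}, without cocompactness.

\begin{lemma}\label{lem:radical}
Let $\Gamma$ be Zariski dense in a connected group $G=UH$, with $U$ the unipotent radical and $H$ reductive. Let $V\leq U$ be an algebraic subgroup normalized by $H$, and suppose that $\Gamma$ acts properly discontinuously on $Y=G/HV=U/V$. Let $\Gamma_1$ be the intersection of $\Gamma$ with the radical of $G$, and let $U_1$ be the unipotent radical of its Zariski closure $G_1$. Then $\Gamma_1$ is virtually polycyclic, and $\Gamma/\Gamma_1$ acts properly discontinuously on $\widetilde Y=U/U_1V$. Moreover, $\dim\widetilde Y=\dim Y-h(\Gamma_1)$, and $\Gamma/\Gamma_1$ maps with finite kernel onto a discrete subgroup of the maximal adjoint semisimple quotient of $G$.
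\end{lemma}

\begin{proof}
The group $\Gamma_1$ is discrete in a solvable Lie group with finitely many components, so it is virtually polycyclic \cite[Chapter III]{Ra}. As $G_1$ is normal, $G_1=U_1H_1$ with $H_1=H\cap G_1$. Let $x_0$ be the base point. By \cite[Lemmas 2.6 and 2.7]{DP}, we have $G_1=\Gamma_1C_1H_1$ with $C_1$ compact, and $\Gamma_1$ is crystallographic on $U_1x_0$. This gives the dimension of $\widetilde Y$.

Maximal reductive subgroups of $G_1$ are $U_1$-conjugate, so $U=U_1Z_U(H_1)$. Hence any compact subset of $\widetilde Y$ lies in the image of $Cx_0$ for a compact $C\subseteq Z_U(H_1)$. Its preimage in $Y$ lies in $G_1Cx_0=\Gamma_1C_1Cx_0$. Therefore $\Gamma/\Gamma_1$ acts properly discontinuously, and it is discrete in $G/G_1$. By Auslander's theorem \cite[8.24]{Ra}, the closure of its image in the semisimple quotient has solvable identity component. That component is normal by Zariski density, hence trivial.
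\end{proof}

We turn to representations. For a connected linear semisimple Lie group, let $A$ be the exponential of a Cartan subspace and $M$ its centralizer in the corresponding maximal compact subgroup. Let $w$, in the same compact subgroup, represent the longest element of the Weyl group. Thus $w^2\in M$, and $w$ inverts $A$ in the symmetric case. The group $M$ is generated by $M^0$ and a finite subgroup of the Zariski closure of $A$ \cite[Theorem 7.53]{Kn}. Call a real module $T$ \emph{odd} if $w$ acts non-trivially on the space $T^{MA}$ of fixed vectors. This is the condition of \cite{Sm1}.

\begin{lemma}\label{lem:odd}
Let $\liel,\liel_1,\dots,\liel_k$ be non-compact symmetric simple algebras.
\begin{enumerate}[(a)]
\item The least dimension of an odd $\liel$-module is $m(\liel)$.
\item If a module $T$ of $\liel_1\oplus\dots\oplus\liel_k$ is odd for each $\liel_i$, then $\dim T\geq\sum m(\liel_i)$.
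\end{enumerate}
\end{lemma}

\begin{proof}
(a) The adjoint module is odd. An irreducible odd module is non-trivial, and its $MA$-fixed vectors have weight zero for a Cartan subalgebra. We use the list of irreducible modules of a complex simple algebra that are smaller than the adjoint one \cite{AVE}. The non-trivial ones with a zero weight are $\C^{2p+1}$ for $B_p$, $\Lambda^2_0\C^{2p}$ for $C_p$, $\C^{26}$ for $F_4$ and $\C^7$ for $G_2$. The element $-1$ of the complex Weyl group acts on their zero weight spaces by $(-1)^p$, $1$, $1$ and $-1$, respectively.

Suppose that $\liel$ is absolutely simple and of one of these types. A representative of $-1$ differs from $w$ by an element of the complex centralizer of $A$, which is connected. So the two agree on $MA$-fixed vectors. For $\so(r,s)$ with $r-s\geq3$, the standard module has no such non-zero vector. This leaves the two split exceptions.

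If $\liel$ is complex, an irreducible constituent of the complexified module has the form $E\otimes\overline F$. When $E$ and $F$ are both non-trivial, the list gives $\dim E\dim F\geq\dim_\R\liel$. Otherwise the module is a complex $\liel$-module viewed over $\R$, which gives the two complex exceptions.

(b) We show by induction on $k$ that $\dim T\geq\sum\dim T_i$ for any choice of non-trivial irreducible $\liel_i$-submodules $T_i$. We may take $T$ irreducible and $k\geq2$. Let $D$ be the commutant of $T_1$. Then $T=T_1\otimes_DT'$, where the other factors act $D$-linearly on $T'$ with constituents $T_2,\dots,T_k$. A non-compact simple algebra acts trivially on any $D$-line. So $T_1$ and $T'$ have $D$-dimension at least two, and $\dim T\geq\dim T_1+\dim T'$.
\end{proof}

The rest of the section produces an obstruction to proper discontinuity. We fix the following setting.

\begin{quote}
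$G=U\rtimes S$ is the identity component of an algebraic group, with $U$ unipotent and $S$ semisimple. We have an almost direct product $S=S'S''$, where $S''$ is non-compact and symmetric, and $A,M,w$ refer to $S''$. We write $p:G\to\bar S'$ for the projection to the adjoint group of $S'$, which may be trivial. The subgroup $\Gamma\leq G$ is Zariski dense, and $p(\Gamma)$ is dense.
\end{quote}

We denote the $S$-component of $g\in G$ by $\bar g$. We realize $G$ in $\mathrm{GL}_N(\R)$ with $S$ block diagonal and $U$ block unitriangular.

\begin{lemma}\label{lem:semigroup}
\begin{enumerate}[(a)]
\item If $\Omega\subseteq G$ is Zariski open and non-empty, then $p(\Gamma\cap\Omega)$ is dense.
\item Let $Q$ be an open subgroup of an algebraic group, $p:Q\to\bar S'$ a continuous homomorphism, and $\Sigma\subseteq Q$ a closed Zariski dense subsemigroup. If $p|_\Sigma$ is proper and has dense image, then $\Sigma\supseteq Q^0$. In particular, $\ker p$ is compact.
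\end{enumerate}
\end{lemma}

\begin{proof}
(a) As a neighborhood $O$ of $1\in\bar S'$ shrinks, the Zariski closures of $\Gamma\cap p^{-1}(O)$ stabilize, and the limit is a subgroup. Each of these sets generates $\Gamma$, since $\bar S'$ is connected. So they and their translates are Zariski dense.

(b) We have $p(\Sigma)=\bar S'$. The fiber over $1$ is a compact subsemigroup, hence a group, and so $\Sigma$ is a group. It is an extension of $\bar S'$ by a compact group. Thus it has finitely many components, and $\Sigma^0$ is the product of a compact torus and a semisimple group. Such a group is open in its Zariski closure.
\end{proof}

Given $a\in A$, let $Z$ be its centralizer. Let $N^-$ and $N^+$ be the subgroups contracted by conjugation by $a$ and by $a^{-1}$. The set $\Omega=N^-ZN^+$ is Zariski open and is the preimage of the corresponding cell in $S$. Each $g\in\Omega$ is uniquely a product $g=g^-[g]g^+$, whose factors are regular functions of $g$. If $h\in\Omega$ and $gh^-\in\Omega$, then $gh\in\Omega$ and
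\begin{equation}\label{eq:rule}
(gh)^-=(gh^-)^-,\quad [gh]=[gh^-][h],\quad (gh)^+=[h]^{-1}(gh^-)^+[h]\,h^+.
\end{equation}
A sequence $\sigma_n\in Z$ is \emph{contracting} if $\Ad\sigma_n\to0$ on the Lie algebra of $N^-$ and $\Ad\sigma_n^{-1}\to0$ on that of $N^+$. Suppose this holds, let $d_{i,n}\to d_i\in\Omega$, and put $g_n=\sigma_nd_{1,n}\cdots\sigma_nd_{k,n}$. Induction with (\ref{eq:rule}) shows that eventually $g_n\in\Omega$, and
\begin{equation}\label{eq:limit}
g_n^-\to1,\quad g_n^+\to d_k^+,\quad [g_n]=\sigma_ne_{1,n}\cdots\sigma_ne_{k,n}\ \text{ with }e_{i,n}\to[d_i].
\end{equation}
For a connected subgroup $A_1\leq A$ central in $Z$, we write $Z/A_1$ for the image of $Z$ in the algebraic quotient by the Zariski closure of $A_1$. The kernel of $Z\to Z/A_1$ is a finite extension of $A_1$.

\begin{lemma}\label{lem:sequence}
There are $\gamma_n\in\Gamma$ with $\bar\gamma_n=c_na_nc_n'$, where $c_n\to c$ and $c_n'\to c'$ in $S$, $a_n\in A$, and $\chi(a_n)$ tends to $0$ or $\infty$ for every non-trivial weight $\chi$ of $A$ on $\mathfrak{gl}_N(\R)$.
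\end{lemma}

\begin{proof}
Consider sequences of this shape for which every $\log\chi(a_n)$ converges in $[-\infty,\infty]$. Choose one with as many infinite limits as possible. Let $A_1$ be the common kernel of the weights with finite limit. Changing $c_n'$, we may assume $a_n\in A_1$. For large $n$, all $a_n$ define the same decomposition $\Omega$. Here $Z$ is the centralizer of $A_1$, and $(a_n)$ is contracting.

Let $\Sigma$ be the closed subsemigroup of $(Z\cap S)/A_1$ generated by the elements $[c'\bar\delta c]$, for $\delta\in\Gamma$ with $c'\bar\delta c\in\Omega$. It is Zariski dense, and $p(\Sigma)$ is dense by Lemma \ref{lem:semigroup}(a). Put $e=\prod_{i=1}^k[c'\bar\delta_ic]$. By (\ref{eq:limit}), the $S$-component of $\gamma_n\delta_1\cdots\gamma_n\delta_k\gamma_n$ is $b_na_n^{k+1}e\,b_n'$, with $b_n\to c$ and $b_n'\to c'$.

Suppose that $p|_\Sigma$ is not proper. Then there are such products $e_j$, unbounded modulo $A_1$, with $p(e_j)$ bounded. The Cartan decomposition of $Z\cap S$ gives $e_j=l_ja_j'l_j'$, with $a_j'\in A$ and with $l_j,l_j'$ bounded in $Z\cap S$. Some weight $\chi$ trivial on $A_1$ has $\log\chi(a_j')$ unbounded. Taking $n=n_j$ large enough and passing to a subsequence, we obtain a sequence with more infinite limits, a contradiction. So $A/A_1$ is compact by Lemma \ref{lem:semigroup}(b), that is, $A_1=A$.
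\end{proof}

From now on, $\Omega$ is the decomposition defined by these $a_n$ for large $n$. So $Z$ is the centralizer of $A$, and $w$ interchanges $N^+$ and $N^-$.

\begin{lemma}\label{lem:schottky}
After conjugating $\Gamma$ in $G$, we can find a finitely generated Zariski dense subsemigroup $\Lambda\subseteq\Gamma$ with $p(\Lambda)$ dense, and a compact neighborhood $C^-$ of $1$ in $N^-$, with the following properties. For $\omega\in\Lambda$ and $\kappa\in C^-$, we have $\omega\kappa\in\Omega$, and
\begin{enumerate}[(a)]
\item $(\omega\kappa)^-$ stays in a compact subset of the interior of $C^-$;
\item $(\omega\kappa)^+$ stays bounded and $\omega^+\kappa$ stays in a compact subset of $\Omega$;
\item $[\omega_n\kappa_n]$ is contracting whenever $\omega_n$ are words of length tending to infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
Some finitely generated subgroup of $\Gamma$ is Zariski dense. Indeed, take one whose Zariski closure has maximal dimension. The identity component of that closure is normal. The image of $\Gamma$ in the quotient is locally finite, hence virtually abelian. So the quotient is a torus, and therefore trivial. By \cite{BG}, we can enlarge this subgroup so that its image in $\bar S'$ is dense.

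Give $\bar S'$ a left invariant Riemannian metric. By Zariski density and Lemma \ref{lem:semigroup}(a), there is a finite $F\subset\Gamma$ such that $c'\bar Fc\subset\Omega$, the set $F^{-1}F$ contains generators of the subgroup just chosen, and $p(c'Fc)$ comes within $1/8$ of every point of the unit ball. Write $\gamma_n=u_n\bar\gamma_n$. Conjugation by $(u_nc_n)^{-1}$ takes $\gamma_n\delta$ to $a_nd$, where $d=c_n'\delta u_nc_n$. We let $\Lambda$ be generated by these elements for $\delta\in F$ and one large $n$. It is Zariski dense, because the Zariski closure of a semigroup is a group.

If $x\in\bar S'$ lies outside the unit ball, right multiplication by a suitable generator brings it at least $1/2$ closer to $1$. So, given $s\in p(\Lambda)$, there is a bounded sequence with $x_{j+1}\in x_js\,p(\Lambda)$. Some quotients $x_i^{-1}x_j$ with $i<j$ tend to $1$. Hence $s^{-1}$ lies in the closure of $p(\Lambda)$. This closure is thus a group, and so it is $\bar S'$.

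It remains to choose $n$. Let $\widehat G=\widehat US$, where $\widehat U$ is the full block unitriangular group, and use hats for the corresponding subsets. Choose compact neighborhoods $B^\pm$ of $1$ in $\widehat N^\pm$ and $D$ of $c'\bar Fc$ in $\widehat G$, with $D'=B^+DB^-\subset\widehat\Omega$. Take $n$ so large that the following hold for $a=a_n$. Each $\bar d$ is interior to $D$. For $g\in D'$, the element $ag^-a^{-1}$ is interior to $B^-$, and $a^{-1}g^+a\in B^+$. Finally, $\Ad(a[g])^{\pm1}$ has norm at most $1/2$ on the Lie algebra of $\widehat N^\mp$.

Let $\omega=ad_1\cdots ad_k$ with $d_i\in D$, and let $\kappa\in B^-$. Applying (\ref{eq:rule}) from the right gives (a) and (c). Multiplying out from the left gives $ad_1\cdots d_{k-1}a\in\widehat N^-\widehat Zb$ with $b\in B^+$. So $\omega^+=(bd_k)^+$ and $(\omega\kappa)^+=(bd_k\kappa)^+$, which gives (b). Now conjugation by block scalar matrices fixes $S$ and can contract $\widehat U$ as much as we like. So one such matrix $z$ has $zdz^{-1}\in D$ for all of our finitely many $d$. Take $C^-=N^-\cap z^{-1}B^-z$.
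\end{proof}

Write $Q=Z/A=R\ltimes U_0$, where $U_0=U\cap Z$ and $R$ is the image of $S'M$. The group $R$ is connected and reductive, and $p$ is proper on it. Let $r(g)u(g)$, with $r(g)\in R$ and $u(g)\in U_0$, be the image of $[g]$ in $Q$. Note that $p(r(g))=p(g)$. By (\ref{eq:rule}), $\Lambda$ acts on $C^-\times Q$ by
\[\eta\cdot(\kappa,q)=\big((\eta\kappa)^-,[\eta\kappa]q\big),\]
and this action commutes with right translations of $Q$. Let $E$ be the $R$-module $U_0/[U_0,U_0]$. Fix words $\beta_n\in\Lambda$ of length tending to infinity such that $\beta_n^\pm\to\kappa^\pm$ and $r(\beta_n)\to r_0$. They exist because $p(\Lambda)$ is dense.

\begin{lemma}\label{lem:dense}
\begin{enumerate}[(a)]
\item Let $D\subset R$ be compact, and let $O$ be a neighborhood of a point $(\kappa^-,r)$ in $C^-\times R$. There is a finite subset of $\Lambda$ such that each point of $C^-\times D$ is sent into $O\cdot U_0$ by one of its elements.
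\item Let $E'\neq0$ be a quotient module of $E$. There are $\zeta_n\in\Lambda$ with $r(\zeta_n)$ bounded and $u(\zeta_n)$ unbounded in $E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta_1,\dots,\eta_k\in\Lambda$ and $\kappa\in C^-$. By Lemma \ref{lem:schottky}, $\kappa^+\kappa$ and $\kappa^+\eta_i\kappa^-$ lie in $\Omega$. Apply (\ref{eq:limit}), with $\sigma_n=[\beta_n]$, to $g_n=\beta_n\eta_1\cdots\beta_n\eta_k\beta_n\kappa$. We get $g_n^-\to\kappa^-$ and
\[r(g_n)\longrightarrow\prod_{i=1}^k\big(r_0\,r(\kappa^+\eta_i\kappa^-)\big)\cdot r_0\,r(\kappa^+\kappa).\]
The elements $r_0\,r(\kappa^+\eta\kappa^-)$ are Zariski dense in $R$ and have dense image in $\bar S'$. By Lemma \ref{lem:semigroup}(b), they generate a dense subsemigroup. So every point of $C^-\times R$ can be sent into the interior of $O\cdot U_0$, and (a) follows by compactness.

If (b) fails, then $p$ is proper on the closure of the image of $\{[\omega]\mid\omega\in\Lambda\}$ in $R\ltimes E'$. We may then assume that $[\beta_n]$ converges in this group. The same computation there, with $\kappa=1$, yields a closed Zariski dense subsemigroup on which $p$ is proper with dense image. By Lemma \ref{lem:semigroup}(b), $E'$ is compact, which is absurd.
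\end{proof}

The next lemma says that $\Lambda$ can undo certain large elements of $U_0$, up to a bounded error.

\begin{lemma}\label{lem:steer}
There are elements $y_s\in U$, $s\geq1$, centralized by $MA$, with the following property. For any sequence $s\to\infty$, any $\kappa_s\in C^-$ and any bounded $q_s\in Q$, there are words $\omega_s\in\Lambda$ of length tending to infinity such that $[\omega_s\kappa_s]q_sy_s^{-1}$ is bounded in $Q$.
\end{lemma}

\begin{proof}
Fix a compact neighborhood $B$ of $1$ in $R$. Say that $\eta\in\Lambda$ moves a point of $C^-\times B$ with \emph{increment} $u\in U_0$ if it sends that point into $C^-\times Bu$. Moves can be composed, and their increments multiply.

\smallskip
\noindent{\bf Step 1: increments modulo commutators.}
For a quotient module $E'$ of $E$, let $\mathcal C(E')$ be the set of vectors $v=r_1\cdot\lim t_nu(\zeta_n)$ in $E'$, where $r_1\in R$, $t_n\to0^+$, $\zeta_n\in\Lambda$ and $r(\zeta_n)$ is bounded. We claim that, given such a $v$ and $\varepsilon>0$, there are $t>0$ and a finite subset of $\Lambda$ whose elements move every point of $C^-\times B$ with an increment $u$ satisfying $|tu-v|<\varepsilon$ in $E'$.

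We may assume $\zeta_n^+\to\zeta^+$. We use words $\eta_2\zeta_n\eta_1$. By Lemma \ref{lem:dense}(a), choose $\eta_1$ to bring the given point close to $\big(\kappa^-,r(\zeta^+\kappa^-)^{-1}r_1^{-1}\big)$, modulo $U_0$. We have $[\zeta_n\kappa]=[\zeta_n][\zeta_n^+\kappa]$. So after applying $\zeta_n$, the $Q$-coordinate is $r(\zeta_n)u(\zeta_n)r_2u_2$, with $r_2$ close to $r_1^{-1}$ and $u_2$ bounded. Then choose $\eta_2$ to return the $R$-coordinate to $B$. Both $\eta_1$ and $\eta_2$ come from finite sets independent of $n$. Hence the increment is $r_2^{-1}\cdot u(\zeta_n)+O(1)$ in $E'$. The claim follows, with $t=t_n$ for large $n$.

The cone $\mathcal C=\mathcal C(E)$ spans $E$. Otherwise, let $E'$ be the quotient by its span. By Lemma \ref{lem:dense}(b), $\mathcal C(E')$ contains some $v\neq0$. Apply the claim $k$ times, with $\varepsilon=|v|/2$, starting from $(1,1)$. This gives $\zeta_k\in\Lambda$ with $r(\zeta_k)\in B$, such that $u(\zeta_k)/k$ is bounded in $E$ and bounded away from zero in $E'$. A limit point lies in $\mathcal C$ and is non-zero in $E'$, a contradiction.

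\smallskip
\noindent{\bf Step 2: increments on a large scale.}
Identify $U_0$ with its Lie algebra. Split the lower central series $R$-invariantly as $E_1\oplus\dots\oplus E_c$, with $E_1\cong E$, and let $\delta_s$ be multiplication by $s^j$ on $E_j$. As in \cite{Pa}, the limit
\[x*x'=\lim_{s\to\infty}\delta_s^{-1}(\delta_sx\cdot\delta_sx')\]
exists locally uniformly and is the law of the associated graded group. Let $P$ be the $*$-semigroup generated by $\mathcal C$. We claim:
\begin{itemize}
\item[($\ast$)] If $D\subseteq P$ is compact, $\varepsilon>0$ and $s$ is large, then for each $x\in D$, every point of $C^-\times B$ can be moved with an increment $u$ such that $|\delta_s^{-1}u-x|<\varepsilon$.
\end{itemize}
By compactness and composition of moves, it suffices to treat a single $x\in\mathcal C$. Compose $\lfloor st\rfloor$ moves from Step 1. Their increments lie in a fixed compact set, and their $E_1$-components are within $\varepsilon/t$ of $x/t$. Expand the $E_j$-component of the product by the Campbell--Hausdorff formula. Brackets of fewer than $j$ increments contribute $o(s^j)$. Brackets of $j$ increments depend only on the $E_1$-components. Replacing all of these by $x/t$ changes their sum by $O(\varepsilon s^j)$, with a constant independent of $t$, and makes it zero if $j\geq2$. So $\delta_s^{-1}u=x+O(\varepsilon)+o(1)$, which proves ($\ast$).

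Since $\mathcal C$ generates the graded Lie algebra, $P$ has non-empty interior $P^\circ$ \cite{JS}. This interior is an $M$-invariant semigroup, and it contains an $M$-fixed point. Indeed, suppose that the components of $y\in P^\circ$ in $E_1,\dots,E_{j-1}$ are $M$-fixed, and let $y^{(j)}$ be the next one. Choose $m_1,\dots,m_l\in M$ nearly equidistributed. Then $l^{-1}\sum m_iy^{(j)}+e$ is $M$-fixed for some $e\in E_j$, so small that every $m_iy+e$ lies in $P^\circ$. The product $(m_1y+e)*\dots*(m_ly+e)$ has $M$-fixed components in $E_1,\dots,E_j$. By induction we obtain an $M$-fixed $y\in P^\circ$. Set $y_s=\delta_sy$.

\smallskip
\noindent{\bf Step 3: descent.}
For a small $\theta\in(0,1)$, we have $\delta_\theta(y^{-1})*y\in P^\circ$. Choose a compact neighborhood $W$ of $y^{-1}$ with $\delta_\theta(y^{-1})*z^{-1}\in P^\circ$ for all $z\in W$. Apply ($\ast$) to this compact family. We find $s_0$ such that, for $s\geq s_0$, every point of $C^-\times B\,\delta_sW$ is sent into $C^-\times B\,\delta_{\theta s}W$ by an element of $\Lambda$.

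Now start from $(\kappa_s,q_sy_s^{-1})$. By Lemma \ref{lem:dense}(a), a word from a fixed finite set brings the $R$-coordinate into $B$. The $U_0$-coordinate is then a bounded element times $y_s^{-1}$, so it lies in $\delta_sW$ for large $s$. Repeat the preceding move until the scale drops below $s_0$. We end in a fixed compact set, and the number of moves tends to infinity with $s$.
\end{proof}

\begin{lemma}\label{lem:obstruction}
There is a compact set $C\subset G$ such that infinitely many elements of $\Gamma$ lie in
\[\bigcup_{y\in Z_U(MA)}C\,A\,ywy^{-1}w^{-1}\,C.\]
\end{lemma}

\begin{proof}
The statement is unaffected by conjugating $\Gamma$. Lemma \ref{lem:steer}, with $\kappa_s=q_s=1$, gives words $\omega_s$ with $[\omega_s]=b_sa_sy_s$, where $a_s\in A$ and $b_s$ is bounded in $Z$. Pass to a subsequence along which $\omega_s^+\to\lambda$.

Choose $h_0\in\Gamma$ with $\kappa^+h_0\lambda^{-1}w^{-1}\in\Omega$, and put $h=\beta_nh_0$ for one large $n$. By (\ref{eq:limit}), $f=h\lambda^{-1}w^{-1}$ lies in $\Omega$, and $f^-$ is close to $\kappa^-$, hence interior to $C^-$. We have
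\[h\omega_s^{-1}=f_s\,\tau_s\,w(\omega_s^-)^{-1},\qquad f_s=h(\omega_s^+)^{-1}w^{-1}\to f,\qquad \tau_s=w[\omega_s]^{-1}w^{-1}.\]
The sequence $\tau_s$ is contracting, since $w$ interchanges $N^+$ and $N^-$.

Apply Lemma \ref{lem:steer} again, with $\kappa_s=f_s^-$ and $q_s=[f_s]$. It gives words $\omega_s'$ such that $g_s=\omega_s'f_s$ satisfies $[g_s]=b_s'a_s'y_s$, with $a'_s\in A$ and $b_s'$ bounded. The factors $g_s^\pm$ are bounded. In the product
\[\omega_s'h\omega_s^{-1}=g_s^-\cdot[g_s]\tau_s\cdot(\tau_s^{-1}g_s^+\tau_s)\,w(\omega_s^-)^{-1},\]
everything but $[g_s]\tau_s$ is therefore bounded. Moreover,
\[[g_s]\tau_s=b_s'\cdot a_s'a_s\cdot y_swy_s^{-1}w^{-1}\cdot wb_s^{-1}w^{-1}.\]
This sequence is contracting, and $N^-\neq1$ because $S''$ is non-compact. So it is unbounded, and the elements $\omega_s'h\omega_s^{-1}$ form an infinite set.
\end{proof}

\section{Main Results}

We first show that large discrete groups force a fixed point.

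\begin{theorem}\label{thm:fixed}
Let $G$ act algebraically on a contractible algebraic manifold $X$, and let $\Gamma\leq G$ be finitely generated and act properly discontinuously.
\begin{enumerate}[(a)]
\item If $G$ is connected and $\vcd\Gamma\geq\dim X-1$, then {\rm(F)} holds.
\item If $\Gamma$ is crystallographic, then {\rm(F)} holds and the unipotent radical $U$ of $G$ is transitive on $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n=\dim X$. By Selberg's lemma, we may take $\Gamma$ torsion-free and contained in $G^0$.

(a) We claim that $k(O)=0$ for every $G^0$-orbit $O$. By Lemma \ref{lem:cd}, a non-open orbit has dimension $n-1$ and $k(O)=0$, so it is contractible. An open orbit has $k(O)\leq1$. Suppose that there is an open orbit. The union $Y$ of the non-open ones is then a proper algebraic subset. Its singular locus is invariant and has dimension less than $n-1$, so it is empty. Thus $Y$ is a closed hypersurface, possibly empty, whose components are contractible orbits. With coefficients in $\Z/2$, the Thom isomorphism gives
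\[H_1(X\smallsetminus Y)\cong H_2(X,X\smallsetminus Y)\cong H_1(Y)=0.\]
The open orbits are the components of $X\smallsetminus Y$. So none of them is homotopy equivalent to a circle, and the claim follows.

By Poincar\'e duality, $\chi_c(X)=(-1)^n$. By Lemma \ref{lem:torus}, a maximal split torus of $G$ fixes some point $x$. By the claim, $G_x$ also contains a maximal compact subgroup of $G^0$. Let $\mathfrak j$ be the Lie algebra of the image of $G_x$ in $G/U$. Then $\mathfrak j\supseteq\mathfrak k$ for a Cartan decomposition $\mathfrak k\oplus\mathfrak p$ of the Lie algebra of $G/U$. Being $\mathfrak k$-invariant, $\mathfrak j\cap\mathfrak p$ is the sum of a central subspace and of the $\mathfrak p$-parts of some simple ideals. If it were smaller than $\mathfrak p$, then $G_x$ would have compact image in a non-compact quotient of $G/U$. This is impossible, since $G_x$ contains a maximal split torus. So $G_x$ is Zariski dense in $G/U$. Hence a maximal reductive subgroup of $G_x$ is one of $G$.

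(b) Now $\cd\Gamma=n$. By Lemma \ref{lem:cd} all $G^0$-orbits are open, so $G^0$ is transitive. Part (a), applied to the Zariski identity component, shows that $U$ is transitive. Hence $G=UG_x$, and again a maximal reductive subgroup of $G_x$ is one of $G$.
\end{proof}

Next comes the dimension bound.

\begin{theorem}\label{thm:bound}
Let $\Gamma$ be Zariski dense in a connected algebraic group $G$ whose Levi subalgebra is symmetric. Suppose that $G$ acts algebraically on an algebraic manifold $X$, that {\rm(F)} holds, and that $\Gamma$ acts properly discontinuously. Then $G$ has a semisimple quotient $L$, with non-compact simple ideals $\liel_1,\dots,\liel_k$ and no compact ones, such that $\Gamma\to L$ has discrete image and virtually polycyclic kernel $\Delta$, and
\[h(\Delta)+m(\liel_1)+\dots+m(\liel_k)\leq\dim X.\]
Equality occurs for every choice of $\liel_1,\dots,\liel_k$ and of the Hirsch length.
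\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:radical} to the orbit of a point fixed by a maximal reductive subgroup $H$. Replace $G$ and $\Gamma$ by $G/G_1$ and $\Gamma/\Gamma_1$, acting on $\widetilde Y$. Let $T$ be the tangent space of $\widetilde Y$ at its base point $x_0$. Let $\liel_1,\dots,\liel_k$ be those simple ideals of the Lie algebra of $H$ for which $T$ is odd. They are non-compact. Let $L$ be the corresponding adjoint quotient of $G$. By Lemma \ref{lem:odd},
\begin{equation}\label{eq:count}
\sum m(\liel_i)\leq\dim\widetilde Y\leq\dim X-h(\Gamma_1).
\end{equation}
It remains to prove that $\Gamma\to L$ now has discrete image and finite kernel. Suppose not.

Let $\bar S'$ be the identity component of the closure of the image. By Zariski density, it is a product of simple factors of $L^0$. Its preimage $\Gamma_2$ in $\Gamma$ is an infinite normal subgroup. Let $G_2$ be the Zariski closure of $\Gamma_2$, and let $\Gamma_3$ and $G_3$ be the commutator subgroups of $\Gamma_2\cap G_2^0$ and $G_2^0$. Then $\Gamma_3$ is Zariski dense in $G_3$ and has dense image in $\bar S'$. As $G_3$ is normal in $G$, it has the form $U_3\rtimes S'S''$. Here $U_3$ is unipotent, $S'$ covers $\bar S'$, and $S''$ is a product of simple factors of $H^0$ for which $T$ is not odd.

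By Lemma \ref{lem:radical}, $\Gamma$ is discrete in the semisimple quotient of $G$, with finite kernel. So $S'S''$ is non-trivial, and $\Gamma_3$ has infinite discrete image in it. If $S''$ were compact, the image of $\Gamma_3$ in $\bar S'$ would be infinite, discrete and dense. Hence $S''$ is non-compact, and Lemma \ref{lem:obstruction} applies to $\Gamma_3\leq G_3$.

Let $A,M,w$ refer to $S''$. Since $T$ is odd for no factor of $S''$, the element $w$ is trivial on $T^{MA}$. The orbit $Z_{U_3}(MA)x_0$ is a connected manifold fixed pointwise by $MA$. On it, $w$ acts as an involution fixing $x_0$ with trivial differential, hence as the identity. So $ywy^{-1}w^{-1}$ fixes $x_0$ for every $y\in Z_{U_3}(MA)$. The group $A$ also fixes $x_0$. By Lemma \ref{lem:obstruction}, infinitely many $\gamma\in\Gamma$ therefore satisfy $\gamma C^{-1}x_0\cap Cx_0\neq\emptyset$. This contradicts proper discontinuity.

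For equality, let $T_i$ be an odd $\liel_i$-module of dimension $m(\liel_i)$. By the Main Theorem of \cite{Sm1}, every odd module carries a properly discontinuous affine action of a non-abelian free group with Zariski dense linear part. Take the product of these groups and of $\Z^l$, acting on $T_1\times\dots\times T_k\times\R^l$. The kernel $\Delta$ is virtually polycyclic only if $L$ involves every $\liel_i$, and then $\Delta=\Z^l$.
\end{proof}

We now combine the two theorems. Write $d(\liel)$ for the dimension of the symmetric space of $\liel$. In Theorem \ref{thm:bound}, if $\Gamma$ is finitely generated, then the discreteness of $\Gamma/\Delta$ in $L$ gives
\begin{equation}\label{eq:vcd}
\vcd\Gamma\leq h(\Delta)+\vcd(\Gamma/\Delta)\leq\dim X-\sum\big(m(\liel_i)-d(\liel_i)\big).
\end{equation}

\begin{theorem}\label{thm:rankone}
Let $G$ act algebraically on a contractible algebraic manifold $X$, and suppose that every simple subgroup of $G$ has real rank at most one. If a finitely generated subgroup $\Gamma$ acts properly discontinuously, then either $\Gamma$ is virtually polycyclic or $\vcd\Gamma\leq\dim X-2$.
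\end{theorem}

\begin{proof}
Suppose that $\Gamma$ is not virtually polycyclic and that $\vcd\Gamma\geq\dim X-1$. Passing to a subgroup of finite index, we may assume that $G$ is connected and that $\Gamma$ is Zariski dense. By Theorem \ref{thm:fixed}(a), Theorem \ref{thm:bound} applies, and $L$ is non-trivial.

In rank one, the sum in (\ref{eq:vcd}) is the dimension of a maximal compact subgroup of $L$. It must equal one. So $L$ has Lie algebra $\so(2,1)$, we have $\vcd(\Gamma/\Delta)=2$, and equality holds throughout (\ref{eq:count}). Thus $\Gamma/\Gamma_1$ contains the fundamental group of a closed hyperbolic surface, and $T$ is irreducible of dimension three.

Write $\widetilde Y=U/V'$. The normalizer of $V'$ in $U$ is $H$-invariant and strictly larger than $V'$, so it equals $U$. Likewise, $U/V'$ equals its center. The surface group therefore acts properly discontinuously on $\R^3$ by affine maps. By \cite[Theorem 2.1]{FG}, its linear part virtually preserves a Lorentzian form. Mess \cite{Me} proved that there is no such action.
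\end{proof}

Finally, we return to crystallographic groups of arbitrary rank.

\begin{theorem}\label{thm:higher}
Let $\Gamma\leq G$ be crystallographic on a contractible algebraic manifold. Suppose that the Levi subalgebra of its Zariski closure is symmetric and has no ideal among the exceptions of Definition \ref{def:m}. Then $\Gamma$ is virtually polycyclic.
\end{theorem}

\begin{proof}
We may again take $G$ connected and $\Gamma$ Zariski dense. Condition (F) holds by Theorem \ref{thm:fixed}. Each term $m(\liel_i)-d(\liel_i)$ in (\ref{eq:vcd}) is positive, whereas $\vcd\Gamma=\dim X$. Hence $L$ is trivial and $\Gamma=\Delta$.
\end{proof}

\end{document}
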